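\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\def\R{\mathbf{R}}
\def\vol{\mathrm{vol}}
\def\dv{\mathrm{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof:\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\title{A short proof of the semianalyticity\\ of isoperimetric profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\small
ABSTRACT: Grimaldi, Nardulli and Pansu proved that a compact real analytic Riemannian manifold of dimension at most 7 has a semianalytic isoperimetric profile. We give a simpler proof, which follows one sequence of minimizers at a time and uses the same construction for small and large volumes.
\par\medskip
R\'ESUM\'E : Nous simplifions la preuve du th\'eor\`eme de semi-analyticit\'e de Grimaldi, Nardulli et Pansu. Il suffit de suivre une suite de minimiseurs \`a la fois, et une m\^eme construction sert pour les petits et les grands volumes.}
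\end{quote}

\section{Introduction}

\subsection{The problem}

Throughout, $(M,g)$ is a compact real analytic Riemannian manifold without boundary, of dimension $n\geq 2$. We take $M$ connected; a remark at the end of Section \ref{s:main} removes this restriction. A \emph{domain} is a set $D$ of finite perimeter, that is, an integral $n$-current of multiplicity one. Its perimeter is written $P(D)$, and $\partial D$ is the support of its perimeter measure. The \emph{isoperimetric profile} is
\[
I_M(v)=\inf\{P(D)\,|\,\vol(D)=v\},\qquad 0\leq v\leq\vol(M).
\]
The infimum is attained, and $I_M$ is continuous: it is lower semicontinuous by compactness, and upper semicontinuous because one can add or remove small balls. See \cite{Maggi,Ritore} for the basic facts on perimeter. As in \cite{GNP}, minimizers are called \emph{bubbles}.

For instance, the torus $\R^2/\mathbf{Z}^2$ has profile
\[
\min\{\sqrt{4\pi v},\ 2,\ \sqrt{4\pi(1-v)}\}.
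\]
So corners and fractional powers must be allowed. That nothing worse happens was shown by P. Pansu for surfaces, \cite{Pansu}, and by R. Grimaldi, S. Nardulli and P. Pansu for $n<8$, \cite{GNP}.

The proof in \cite{GNP} has two parts. For small volumes, it uses the theory of pseudo-balls of \cite{Nsmall}. For other volumes, it identifies two topologies on the set of bubbles by means of \cite{Nreg}, and covers this set by finitely many compact pieces of analytic manifolds.

\begin{ques}
Can one obtain semianalyticity from a single construction, without describing the set of all bubbles?
\end{ques}

\subsection{The results}

One can. The following statement combines Theorems 1 and 3 of \cite{GNP}. It makes no assumption at the endpoints.

\begin{thm}
\label{main}
Let $0\leq v_0\leq\vol(M)$. If $0<v_0<\vol(M)$, suppose that every bubble of volume $v_0$ has smooth boundary. Then $I_M$ is semianalytic near $v_0$. On each side of $v_0$, it is a convergent power series in $|v-v_0|^{1/q}$, for some integer $q\geq 1$.
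\end{thm}

Take $v_0=0$.

\begin{cor}
\label{small}
In every dimension, $I_M$ is analytic on some interval $(0,\epsilon)$.
\end{cor}

The singular set of the boundary of a bubble has dimension at most $n-8$, and is empty if $n<8$, \cite{Almgren,Morgan}. Since semianalyticity is a local property, we get the main result of \cite{GNP}.

\begin{cor}
\label{eight}
If $n<8$, then $I_M$ is semianalytic on the whole of $[0,\vol(M)]$.
\end{cor}

The remaining theorem of \cite{GNP} is a refinement at $0$. It is not needed for the above, and we derive it in Section \ref{s:root} for completeness.

\begin{thm}
\label{root}
If the scalar curvature has a nondegenerate Hessian at each of its absolute maxima, then $I_M$ is a convergent power series in $v^{1/n}$ near $0$.
\end{thm}

The simplification comes from two observations. First, it is enough to place infinitely many terms of any given sequence of bubbles in one analytic family of domains. Such a family yields a Puiseux series which lies above $I_M$ and touches it infinitely often, and two series with this property must coincide. This replaces the topology on the set of bubbles and the covering argument. Second, the family need not be canonical, nor injectively parametrized. So the position and size of a small bubble can be treated as parameters of the metric, and the construction for large volumes applies unchanged. The proof of Theorem \ref{main} uses no pseudo-balls, no centers of mass and no formula for the Jacobi operator.

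The reduction to finite dimensional subanalytic geometry is M. Tamm's idea, \cite{Tamm}, brought to this problem in \cite{GNP}. The fact that analytic functions do not oscillate is used in Section 3 of \cite{GNP} to compare finitely many branches. Other borrowings are indicated where they occur. We use no result from \cite{GNP,Nsmall,Nreg}. Beyond the basic theory of perimeter and of elliptic equations, Theorem \ref{main} relies on the classical theorems of \L ojasiewicz, Allard and Nash.

We have nothing to add on the following question from \cite{GNP}. For smooth metrics, singular bubbles occur in every dimension $n\geq 8$, \cite{MN}.

\begin{ques}
Does Theorem \ref{main} hold without the smoothness assumption?
\end{ques}

\section{Proof of Theorem \ref{main}}
\label{s:main}

The complement of a bubble is a bubble with the same boundary. So we may assume that $v_0<\vol(M)$ and work to the right of $v_0$.

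\subsection{Sequences suffice}

A \emph{box} is a product of compact intervals. The \emph{lower contour} of a compact set $Z\subset\R^2$ is the function $v\mapsto\min\{a\,|\,(v,a)\in Z\}$. We need the following form of \L ojasiewicz's theorem on subanalytic sets in the plane (\cite{BM}, Theorems 3.10 and 6.1, and \cite{vdD}).

\begin{quote}
\em Let $Z\subset\R^2$ be a finite union of images of boxes under maps analytic near them. Then $Z$ is semianalytic. If its lower contour is defined on an interval $(v_0,v_0+\epsilon)$, then on a smaller such interval it is a Puiseux series, i.e.\ a convergent power series in $(v-v_0)^{1/q}$ for some $q\geq1$.
\end{quote}

Call \emph{analytic family} a collection of domains $D_z\subset M$, indexed by a box $K$, such that $z\mapsto(\vol(D_z),P(D_z))$ extends analytically to a neighborhood of $K$. The lower contour of the image of this map is defined on a compact interval. It is $\geq I_M$, with equality at the volume of any bubble in the family.

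\begin{lem}
\label{key}
Let $\Omega_j$ be bubbles whose volumes $v_j>v_0$ tend to $v_0$. Then some analytic family contains $\Omega_j$ for infinitely many $j$.
\end{lem}

Let us deduce Theorem \ref{main}. Apply Lemma \ref{key} to any sequence. We get a Puiseux series $\phi\geq I_M$ to the right of $v_0$, with $\phi(v_j)=I_M(v_j)$ for infinitely many $j$. Suppose that $I_M(v'_j)<\phi(v'_j)$ along another sequence $v'_j$ decreasing to $v_0$. Apply the lemma to bubbles of volumes $v'_j$. We get a second Puiseux series $\psi\geq I_M$, and
\[
\psi(v'_j)=I_M(v'_j)<\phi(v'_j),\qquad \psi(v_j)\geq I_M(v_j)=\phi(v_j),
\]
each for infinitely many $j$. This is impossible, since the Puiseux series $\psi-\phi$ has constant sign just to the right of $v_0$.

Hence $I_M=\phi$ on some interval $(v_0,v_0+\epsilon)$, and by continuity the series represents $I_M$ at $v_0$ too. There, the graph of $I_M$ is an analytic arc $t\mapsto(v_0+t^q,f(t))$, $t\geq 0$, so it is semianalytic.

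The rest of the section proves Lemma \ref{key}. We pass to subsequences freely.

\subsection{The limit domain}
\label{ss:limit}

We shall view $\Omega_j$, at a scale $r_j$ and through a map $F_{s_j}:N\to M$, as a set $E_j$ in a fixed manifold $N$. This manifold carries metrics $g_s$ depending analytically on a parameter $s$, and $s_j\to s_\infty$. We want a limit $E$, relatively compact with smooth nonempty boundary, such that
\begin{equation}
\label{conv}
E_j\to E\ \text{ in }L^1_{loc}(N),\qquad r_j^{1-n}P(\Omega_j)\to P(E),
\end{equation}
where $P(E)$ is measured with $g_{s_\infty}$.

If $v_0>0$, no parameter is needed: take $N=M$, $g_s=g$, $F_s=\mathrm{id}$, $r_j=1$ and $E_j=\Omega_j$. By compactness, $E_j$ converges in $L^1$ to a domain $E$ of volume $v_0$, and
\[
I_M(v_0)\leq P(E)\leq\lim P(\Omega_j)=I_M(v_0).
\]
So (\ref{conv}) holds and $E$ is a bubble. It is smooth by assumption.

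If $v_0=0$, write $v_j=\omega_n r_j^n$, where $\omega_n$ is the volume of the Euclidean unit ball. Let $c_n=n\omega_n^{1/n}$ be the Euclidean isoperimetric constant. Comparison with geodesic balls gives
\begin{equation}
\label{upper}
P(\Omega_j)\leq(c_n+o(1))\,v_j^{1-1/n}.
\end{equation}
We locate $\Omega_j$ by a cutting argument in the spirit of \cite{BerardMeyer} and \cite{Nsmall}.

\begin{lem}
\label{tight}
If $v_0=0$, there are points $p_j\in M$ such that
\[
\lim_{R\to\infty}\ \liminf_{j\to\infty}\ \vol(\Omega_j\cap B(p_j,Rr_j))/v_j=1.
\]
\end{lem}

\begin{pf}
Fix $R$ and put $\ell=Rr_j$. Let $\{q_i\}$ be a maximal $\ell$-separated subset of $M$. The balls $B(q_i,\ell)$ cover $M$. For $j$ large, no point lies in more than $6^n$ of the balls $B(q_i,2\ell)$. For $i=1,2,\ldots$, cut off from what is left of $\Omega_j$ its part $G_i$ in $B(q_i,t_i)$. By the coarea formula, $t_i\in(\ell,2\ell)$ can be chosen so that the cut has area at most $\vol(\Omega_j\cap B(q_i,2\ell))/\ell$. The $G_i$ form a partition of $\Omega_j$, and
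\[
\sum_i P(G_i)\leq P(\Omega_j)+2\cdot 6^n\,v_j/\ell .
\]
Let $\bar v=\max_i\vol(G_i)$. The balls $B(q_i,2\ell)$ are $(1+o(1))$-bilipschitz to Euclidean balls, uniformly in $i$, so
\[
\sum_i P(G_i)\geq(c_n-o(1))\sum_i\vol(G_i)^{1-1/n}\geq(c_n-o(1))\,v_j\,\bar v^{-1/n}.
\]
With (\ref{upper}), this gives $(v_j/\bar v)^{1/n}\leq 1+C/R$ for $j$ large, where $C$ depends only on $n$. Thus some ball of radius $2Rr_j$ contains a fraction at least $\theta(R)=(1+C/R)^{-n}$ of $\Omega_j$.

Fix $R_0$ with $\theta(R_0)>1/2$, and let $p_j$ be the center of the ball found for $R_0$. For $R\geq R_0$, the ball found for $R$ must meet this one, so it lies in $B(p_j,6Rr_j)$. Finally, $\theta(R)\to1$ as $R\to\infty$.
\end{pf}

Assume that $p_j\to p_\infty$. Use an analytic orthonormal frame to identify the tangent spaces near $p_\infty$ with $N=\R^n$. For $s=(p,r)$, put
\[
F_s(x)=\exp_p(rx),\qquad g_s=r^{-2}F_s^*g .
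\]
The coefficients of $g_s$ at $x$ are those of $\exp_p^*g$ at $rx$. Hence, on any fixed ball, they are analytic in $(s,x)$ for $s$ near $s_\infty=(p_\infty,0)$, and $g_{s_\infty}$ is Euclidean.

Let $s_j=(p_j,r_j)$ and $E_j=F_{s_j}^{-1}(\Omega_j)$, taken in the ball of radius $\mathrm{inj}(M)/r_j$. By (\ref{upper}) and compactness, $E_j$ converges in $L^1_{loc}$ to a set $E$. By Lemma \ref{tight}, $E$ has volume $\omega_n$. Therefore
\[
n\omega_n\leq P(E)\leq\liminf r_j^{1-n}P(\Omega_j)\leq\limsup r_j^{1-n}P(\Omega_j)\leq n\omega_n .
\]
So (\ref{conv}) holds, and $E$ is a ball of radius $1$, by the equality case of the isoperimetric inequality.

\subsection{Convergence as graphs}

From now on the two cases are treated together. Let $\Sigma=\partial E$, with outer unit normal $\nu$ for $g_{s_\infty}$. For a small function $u$ on $\Sigma$, let $E(u)$ be the domain obtained from $E$ by moving each $x\in\Sigma$ to $\exp_x(u(x)\nu(x))$, again for $g_{s_\infty}$. Denote by $V_s(u)$, $A_s(u)$ and $H_s(u)$ the volume, the perimeter and the boundary mean curvature of $E(u)$ for $g_s$. The last one, the sum of the principal curvatures, is viewed as a function on $\Sigma$. Fix $\alpha\in(0,1/2)$.

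\begin{lem}
\label{graph}
For $j$ large, $\Omega_j=F_{s_j}(E(u_j))$, where $u_j\to0$ in $C^{2,\alpha}(\Sigma)$ and $H_{s_j}(u_j)$ is a constant $h_j$.
\end{lem}

As F. Morgan and D. Johnson do in \cite{MJ} (see also \cite{Nreg}), we apply Allard's theory after an isometric embedding. Here is the statement (\cite{Allard}; \cite{SimonGMT}, \S17 and Theorem 24.2). Let $\mu$ be the area measure of an integral $d$-varifold in $\R^k$, with support $S$ and with generalized mean curvature bounded by $\Lambda$. Let $y\in S$ and $\rho>0$.
\begin{enumerate}
\item[(a)] $\mu(B(y,\rho))\geq e^{-\Lambda\rho}\omega_d\rho^d$.
\item[(b)] There are $\delta,\gamma>0$, depending only on $d$ and $k$, with the following property. If $\Lambda\rho\leq\delta$ and $\mu(B(y,\rho))\leq(1+\delta)\omega_d\rho^d$, then in $B(y,\gamma\rho)$ the set $S$ coincides with a graph over a $d$-disk of center $y$ and radius $\gamma\rho$, whose $C^{1,1/2}$ norm is bounded in terms of $d$, $k$ and $\rho$.
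\end{enumerate}

\begin{pf}
Since $\Omega_j$ is a bubble, there is a Lagrange multiplier $h_j$ such that, in the metric $r_j^{-2}g$,
\[
\int_{\partial^*\Omega_j}\dv_{\partial^*\Omega_j}X=h_j\int_{\Omega_j}\dv X
\]
for every smooth vector field $X$. Here $\partial^*$ is the reduced boundary. Take for $X$ a fixed compactly supported extension of $\nu$ to $N$, carried to $M$ by $F_{s_j}$. By (\ref{conv}), the left side is bounded and the integral on the right tends to $P(E)>0$. So $h_j$ is bounded.

Fix a smooth isometric embedding $M\subset\R^k$, \cite{Nash}. If $v_0=0$, compose it, for each $j$, with the homothety $y\mapsto(y-p_j)/r_j$. Then $(F_{s_j}-p_j)/r_j$ converges smoothly on compact sets to a linear isometric embedding of $N$. In both cases $\Sigma$ becomes a submanifold of $\R^k$, with area measure $\mu$. Let $\mu_j$ be the area measure of the image of the whole of $\partial^*\Omega_j$, and $S_j$ its support. The $h_j$ and the second fundamental forms of the rescaled copies of $M$ are bounded. So these varifolds have mean curvature in $\R^k$ bounded by a constant $\Lambda$.

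By lower semicontinuity of perimeter, $\liminf\mu_j(O)\geq\mu(O)$ for every open set $O$. The total masses converge by (\ref{conv}), so $\limsup\mu_j(Q)\leq\mu(Q)$ for every closed set $Q$. Together with (a), this shows that $S_j\to\Sigma$ in Hausdorff distance. Since $\Sigma$ is smooth and compact, we can fix $\rho$ such that $\Lambda\rho\leq\delta$ and
\[
\mu(\overline{B}(y,\rho))<(1+\delta)\,\omega_{n-1}\rho^{n-1}\quad\text{for all }y\in\Sigma .
\]
Then, for $j$ large, (b) applies with this $\rho$ at every point of $S_j$. By Ascoli's theorem, the resulting graphs subconverge in $C^1$, necessarily to pieces of $\Sigma$. So near each point of $\Sigma$, $S_j$ is a single sheet, $C^1$-close to $\Sigma$ and bounded in $C^{1,1/2}$. In other words, $\partial\Omega_j=F_{s_j}(\partial E(u_j))$, where $u_j\to0$ in $C^1$ and $u_j$ is bounded in $C^{1,1/2}$. Now $\Omega_j$ is a union of components of the complement of this hypersurface. Since $E_j\to E$ and $v_j\to v_0$, it equals $F_{s_j}(E(u_j))$.

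Finally, $u_j$ is a weak solution of the quasilinear elliptic equation $H_{s_j}(u_j)=h_j$, hence is smooth. Read this as a linear equation for $u_j$. It is uniformly elliptic, with coefficients and right side bounded in $C^{0,1/2}$. The Schauder estimate, \cite{GT}, bounds $u_j$ in $C^{2,1/2}$, so $u_j\to0$ in $C^{2,\alpha}$.
\end{pf}

\subsection{The analytic family}

The maps $V_s(u)$, $A_s(u)$ and $H_s(u)\in C^{0,\alpha}(\Sigma)$ are analytic in $(s,u)$ near $(s_\infty,0)$, for $u\in C^{2,\alpha}(\Sigma)$. Indeed, in local coordinates, the mean curvature and the area element are analytic functions of $s$ and of the 2-jets of $u$, of $\nu$ and of the inclusion of $\Sigma$, the last two being fixed and smooth. Since $C^{0,\alpha}$ is a Banach algebra, Cauchy's estimates allow us to substitute $u$ and its derivatives in their Taylor series. The same applies to the signed Jacobian of $(x,t)\mapsto\exp_x(tu(x)\nu(x))$, whose integral over $\Sigma\times[0,1]$ is $V_s(u)-V_s(0)$.

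We use the Lyapunov--Schmidt reduction in the form given to it by L. Simon, \cite{SimonAs}; compare \cite{CES}. The differential $L$ of $H_{s_\infty}$ at $0$ is $-\Delta_\Sigma$ plus lower order terms. So $L:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of index $0$, and there is a bounded operator $T$ of finite rank such that $L+T$ is invertible. By the analytic inverse function theorem, the map
\[
(s,u)\mapsto(s,\,H_s(u)+Tu)
\]
has an analytic local inverse $(s,w)\mapsto(s,U(s,w))$ near $(s_\infty,h)$, where $h=H_{s_\infty}(0)=\lim h_j$.

Let $W$ be the finite dimensional space spanned by the constants and the range of $T$. By Lemma \ref{graph}, $w_j=h_j+Tu_j$ lies in $W$ and tends to $h$, and $u_j=U(s_j,w_j)$ for $j$ large. Let $K$ be a small box around $(s_\infty,h)$ in the space of pairs $(s,w)$ with $w\in W$. If $v_0=0$, keep only the half where $r\geq0$; if $v_0>0$, set $r=1$. The domains
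\[
D_{s,w}=F_s(E(U(s,w))),\qquad (s,w)\in K,
\]
have volume $r^nV_s(U(s,w))$ and perimeter $r^{n-1}A_s(U(s,w))$. So they form an analytic family, and it contains $\Omega_j$ for $j$ large. This proves Lemma \ref{key}, hence Theorem \ref{main} and Corollaries \ref{small} and \ref{eight}.

\medskip\noindent{\bf Remark.} Connectedness was used only to ensure that $\Sigma\neq\emptyset$ when $v_0>0$. If $M$ has components $M_i$, then $I_M(v)$ is the minimum of $\sum I_{M_i}(t_i)$ over the splittings $v=\sum t_i$. For $v$ near $v_0$, by continuity, it is attained near the compact set of optimal splittings of $v_0$. At such a splitting, bubbles of the $M_i$ assemble into a bubble of $M$, so Theorem \ref{main} applies to each $M_i$. Thus, near $v_0$, $I_M$ is the lower contour of a finite union of analytic images of boxes, and Theorem \ref{main} holds for $M$.

\section{Proof of Theorem \ref{root}}
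\label{s:root}

By Theorem \ref{main}, $I_M(\omega_nr^n)$ is a Puiseux series in $r$. So it suffices to show that it agrees, along one sequence $r_j\to0$, with a function analytic at $0$. Here we do center the bubbles, as in \cite{Ye} and \cite{Nsmall}.

Keep the notation of the case $v_0=0$. By Lemma \ref{graph}, $\Omega_j$ has diameter $O(r_j)$. Replace $p_j$ by a minimum point of $p\mapsto\int_{\Omega_j}d(p,y)^2\,dy$. This moves $p_j$ by $O(r_j)$, so Lemmas \ref{tight} and \ref{graph} remain valid. Now $E_j$ has barycenter $0$ for the volume form of $g_{s_j}$, so $\Sigma$ is the unit sphere centered at $0$. Let $W_1$ be the space of restrictions to $\Sigma$ of affine functions. For $s=s_j$, the pair $(u_j,h_j)$ solves the analytic system
\[
H_s(u)=w,\qquad V_s(u)=\omega_n,\qquad \int_{E(u)}x\,d\vol_{g_s}=0,
\]
with unknown $(u,w)\in C^{2,\alpha}(\Sigma)\times W_1$. At $r=0$, the pair $(0,n-1)$ is a solution, and the linearization there is
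\[
(u,w)\mapsto\Big(-\Delta u-(n-1)u-w,\ \int_\Sigma u,\ \int_\Sigma ux\Big).
\]
This is an isomorphism, because $\Delta+n-1$ preserves $W_1$ and is invertible on its orthogonal complement. So the system has a unique nearby solution, whose first component $u(p,r)$ is analytic, and $u_j=u(p_j,r_j)$. Put $a(p,r)=A_s(u(p,r))$. For $r>0$,
\begin{equation}
\label{touch}
I_M(\omega_nr^n)\leq r^{n-1}a(p,r),\quad\text{with equality at }(p_j,r_j).
\end{equation}

Since $g_s$ is Euclidean up to $O(r^2)$, we have $u(p,r)=O(r^2)$. The geodesic ball of center $p$ and volume $\omega_nr^n$ is $F_s(E(u'))$ for a constant $u'=O(r^2)$. The differential of $A_s-(n-1)V_s$ with respect to $u$ vanishes at $r=0$, $u=0$, and is $O(r^2)$ on the segment from $u'$ to $u(p,r)$. Hence $a(p,r)=A_s(u')+O(r^4)$. By the classical expansion for geodesic balls, \cite{Gray},
\[
A_s(u')=n\omega_n\Big(1-\frac{Sc(p)}{2n(n+2)}\,r^2+O(r^4)\Big).
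\]
Therefore $a(p,r)=n\omega_n-r^2b(p,r)$, where $b$ is analytic and $b(\cdot,0)$ is a positive multiple of the scalar curvature $Sc$.

Comparing $\Omega_j$ with geodesic balls centered at arbitrary points of $M$ shows that $p_\infty$ is an absolute maximum of $Sc$. It is nondegenerate by assumption, so the critical points of $b(\cdot,r)$ near $p_\infty$ form an analytic curve $p(r)$. By (\ref{touch}), $p_j$ is a local maximum of $b(\cdot,r_j)$, so $p_j=p(r_j)$ for $j$ large. Thus $I_M(\omega_nr^n)$ agrees along $r_j$ with the analytic function $r^{n-1}a(p(r),r)$, as required.

\noindent Keywords: Isoperimetric profile, semianalytic function, Puiseux series, constant mean curvature.

\medskip\noindent Mathematics Subject Classification: 49Q20, 53C20, 32B20, 14P15.

\end{document}
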